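\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

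\begin{document}

\title[Connectedness for $\SO^*(2n)$-Higgs bundles]
{A short proof of connectedness for $\SO^*(2n)$-Higgs bundles with zero or maximal Toledo invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradlow, Garc\'ia-Prada and Gothen proved that the moduli space of $\SO^*(2n)$-Higgs bundles is non-empty and connected when the Toledo invariant is zero or maximal. We give a short proof. Apart from rescaling, it uses one kind of deformation, in which the holomorphic structure varies and the Higgs field stays fixed. These deformations are unobstructed. They identify the local minima of the Hitchin function, at smooth and singular points alike, and they then connect the minima to each other. Neither the Cayley correspondence nor any result about other real groups is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$. Non-abelian Hodge theory turns the question of which representations of $\pi_1(X)$ in a real Lie group $G$ can be deformed into one another into a question about $G$-Higgs bundles. For $G=\SO^*(2n)$ these are triples $(V,\beta,\gamma)$, with $V$ a holomorphic vector bundle of rank $n$ and
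\[
\beta\in H^0(X,\Lambda^2V\otimes K),\qquad \gamma\in H^0(X,\Lambda^2V^*\otimes K).
\]
The integer $d=\deg V$ is the Toledo invariant, and it is called maximal when $|d|=\lfloor n/2\rfloor(2g-2)$. We write $\cM_d$ for the moduli space of polystable triples with invariant $d$.

The usual way to count components, due to Hitchin \cite{H87,H92}, is to find the local minima of the $L^2$-norm of the Higgs field. Simpson \cite[\S11]{S94b} gave an algebraic version for $\GL(n,\C)$, and the method has been applied to groups of Hermitian type in \cite{G01,MX,BGG03,BGG06,GGM13}, among other places. The theorem proved here is due to Bradlow, Garc\'ia-Prada and Gothen; it was announced in \cite{BGG06} and established in \cite{BGG15}. Spectral data for $\SO^*(2n)$ are described in \cite{HS}, and the Cayley correspondence for maximal objects has been placed in a general Lie-theoretic setting in \cite{BGR,BCGGO}.

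Much of the proof in \cite{BGG15} is concerned with singular points. A structure theorem splits a polystable object into summands of four types. Summands of the first type are smooth points and are treated by a criterion for the Hessian. Two further types require the classification of minima for $\U(p,q)$ \cite{BGG03} and for $\U^*(2m)$ \cite{GO}, and direct sums require families constructed for $\Sp(2n,\R)$ in \cite{GGM13}. In the maximal case one also needs the Cayley correspondence with its comparison of stability conditions, a rigidity theorem for odd $n$, and the connectedness of the moduli space of symplectic bundles.

We use none of these results. For a fixed smooth Higgs field $\Phi$ the equation $\dbar\Phi=0$ is affine in the operator $\dbar$, so any $(0,1)$-form with values in the centralizer of $\Phi$ can be added to $\dbar$. Every non-zero subbundle of this centralizer has non-zero $H^1$, by semistability and Riemann--Roch. The search for deformations therefore comes down to linear algebra in a fibre, and smoothness of $\cM_d$ plays no role. When $d$ is zero or maximal, all the minima turn out to have the same smooth Higgs field, so that any two lie on a line of $\dbar$-operators.

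Several ideas are borrowed. Deforming a Hodge bundle by an extension between its extreme pieces is Simpson's argument \cite[Lemma~11.9]{S94b}. The work closest to our Lemma~\ref{lem:long} is that of Markman and Xia \cite[\S4]{MX} on $\U(p,p)$ with large Toledo invariant. They use the canonical grading and the same top even weight, and find a tangent vector by estimating an Euler characteristic. Extensions between two summands, as in Lemma~\ref{lem:mixed}, appear in \cite[\S8]{H92} and \cite[\S7]{GGM13}. The degree count in Section~\ref{sec:main} is the usual one behind the Milnor--Wood inequality \cite{G01,BGG15}, and the use of the affine space of holomorphic structures to prove connectedness is classical for principal bundles \cite{AB}. Our contribution is to carry out every step inside the centralizer of $\Phi$, with Lemma~\ref{lem:criterion} taking the place of deformation theory.

The paper is arranged as follows. Section~\ref{sec:prelim} states the general facts about Higgs bundles that we assume. In Section~\ref{sec:components} we show that $\beta$ or $\gamma$ vanishes at every local minimum, and deduce the main result.

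\begin{theorem}[{\cite[Theorems~1.1 and~5.2]{BGG15}}]\label{thm:main}
Let $n\geq1$ and $g\geq2$. If $d=0$ or $|d|=\lfloor n/2\rfloor(2g-2)$, then $\cM_d$ is non-empty and connected.
\end{theorem}

Section~\ref{sec:reps} gives the consequence for surface group representations.

\section{Higgs bundles and their moduli}\label{sec:prelim}

\subsection{Preliminaries: Higgs vector bundles}

By a \textbf{Higgs bundle} we mean a holomorphic vector bundle $E$ \emph{of degree zero} together with $\Phi\in H^0(X,\End E\otimes K)$. It is \textbf{semistable} if every non-zero proper $\Phi$-invariant subbundle has degree $\leq0$, \textbf{stable} if these degrees are all negative, and \textbf{polystable} if it is a direct sum of stable Higgs bundles. Semistable Higgs bundles form an abelian category whose simple objects are the stable ones, so Schur's lemma and the Jordan--H\"older theorem apply. A \textbf{summand} of a polystable Higgs bundle is an invariant subbundle of degree zero. It is polystable and has an invariant complement.

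A Higgs bundle is polystable exactly when it has a Hermitian metric solving Hitchin's equation \cite{H87,S92}. The number $f(E,\Phi)=\|\Phi\|_{L^2}^2$ does not depend on the solution chosen and is additive in direct sums. We say that $(E,\Phi)$ is \textbf{fixed} if $(E,t\Phi)\simeq(E,\Phi)$ for all $t\in\C^*$.

\begin{proposition}[Hitchin, Simpson]\label{prop:stable}
Let $(S,\Phi)$ be a stable Higgs bundle.
\begin{enumerate}
\item The Higgs bundle $(\End S,\ad\Phi)$ is polystable.
\item If $S$ is fixed, there is a holomorphic grading $S=\bigoplus_{i\in\Z}S_i$ with $\Phi(S_i)\subset S_{i+1}\otimes K$.
\item If $S$ is not fixed, then $t\mapsto f(S,t\Phi)$ is strictly increasing for $t>0$.
\end{enumerate}
\end{proposition}

Part (1) holds because the induced metric on $\End S$ solves Hitchin's equation, and (2) is \cite[Lemma~4.1]{S92}. Part (3) is the moment map property of $f$: on the K\"ahler manifold of stable Higgs bundles, the gradient of $f$ is a positive multiple of the vector field generating $\Phi\mapsto e^s\Phi$ (see \cite[\S\S6--7]{H87} and \cite[\S8]{H92}).

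\subsection{$\SO^*(2n)$-Higgs bundles}

To a triple $(V,\beta,\gamma)$ we attach the Higgs bundle
\[
E=V\oplus V^*,\qquad \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}.
\]
Let $J$ be the involution of $E$ equal to $1$ on $V$ and to $-1$ on $V^*$. Let $Q$ be the symmetric form on $E$ for which $V$ and $V^*$ are isotropic and are paired by evaluation. We write $x^T$ for the transpose of an endomorphism with respect to $Q$. Then
\[
\Phi^T=-\Phi,\qquad J^T=-J,\qquad J\Phi=-\Phi J.
\]
The natural action of the Lie algebra $\End V$ on $E$ identifies it with the skew endomorphisms commuting with $J$.

\begin{definition}
A form $\alpha\in\Omega^{0,1}(X,\End E)$ is \textbf{admissible} if its values are skew and commute with $J$ and with $\Phi$.
\end{definition}

If $\alpha$ is admissible, then $(\dbar+z\alpha,\Phi)$, $z\in\C$, is a holomorphic family of $\SO^*(2n)$-Higgs bundles on the smooth bundle underlying $V$.

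\subsection{The moduli spaces}

We need the following foundational facts, which are instances of the general theory of $G$-Higgs bundles.

\begin{proposition}\label{prop:moduli}
The space $\cM_d$ is a complex algebraic variety, which we give its classical topology.
\begin{enumerate}
\item The Higgs bundle $(E,\Phi)$ attached to a point of $\cM_d$ is polystable, and the resulting \textbf{Hitchin function} $f\colon\cM_d\to[0,\infty)$ is continuous and proper.
\item A triple of degree $d$ for which $(E,\Phi)$ is semistable determines a point of $\cM_d$. The Higgs bundle attached to that point is the sum of the Jordan--H\"older factors of $(E,\Phi)$.
\item In a holomorphic family of triples of degree $d$ parametrized by $\C$, the parameters at which $(E,\Phi)$ is not semistable form a closed analytic set. The map from its complement to $\cM_d$ is continuous.
\end{enumerate}
\end{proposition}

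For the construction of the moduli space, its behaviour in families and the Zariski openness of semistability, see \cite{N91,S94a,Sch}. For the Hitchin--Kobayashi correspondence and Jordan--H\"older reduction, see \cite{GGM09}. Properness is Hitchin's application of Uhlenbeck compactness \cite{H87,H92}.

\begin{remark}
Stability of triples is defined in \cite{GGM09} by weighted filtrations of $V$ compatible with $(\beta,\gamma)$. Only the easy comparisons with $(E,\Phi)$ enter Proposition~\ref{prop:moduli}. Such a filtration induces a $\Phi$-invariant weighted filtration of $E$ of twice the degree. Hence if $(E,\Phi)$ is semistable then so is the triple, and passing to the graded object of a filtration of degree zero preserves the Jordan--H\"older factors of $(E,\Phi)$. Also, a solution of Hitchin's equation on $V$ induces one on $E$.
\end{remark}

\section{Connectedness of the moduli spaces}\label{sec:components}

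\subsection{The Hitchin function and the main theorem}\label{sec:main}

The following statement, valid for every $d$, is the difficult implication of \cite[Theorem~5.1]{BGG15}.

\begin{theorem}\label{thm:minima}
Let $(V,\beta,\gamma)$ be a polystable triple representing a local minimum of $f$ on $\cM_d$. Then $\beta=0$ if $d\geq0$, and $\gamma=0$ if $d\leq0$.
\end{theorem}

We prove it in Sections~\ref{sec:hodge} and~\ref{sec:minima}. First we show how it gives connectedness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $(V,\beta,\gamma)\mapsto(V^*,\gamma,\beta)$ identifies $\cM_d$ with $\cM_{-d}$. So we may assume that $d=2r(g-1)$, where $r=0$ or $r=\lfloor n/2\rfloor$. Choose a square root of $K$ and put
\[
V_0=(K^{1/2}\otimes\C^{2r})\oplus\cO^{\oplus(n-2r)}.
\]
Let $\gamma_0$ be the $K$-valued skew form on $V_0$ given by the standard symplectic form of $\C^{2r}$. The Higgs bundle attached to $(V_0,0,\gamma_0)$ is a sum of trivial line bundles and of $2r$ copies of the stable Higgs bundle $\bigl(K^{1/2}\oplus K^{-1/2},\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\bigr)$. It therefore gives a point $x_0\in\cM_d$.

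Since $f$ is proper, each connected component of $\cM_d$ contains a local minimum. By Theorem~\ref{thm:minima} this has the form $(V,0,\gamma)$. We claim that $(V,\gamma)$ is \emph{smoothly} isomorphic to $(V_0,\gamma_0)$. If $r=0$ this is clear, because then $\gamma=0$ and $\deg V=0$.

Let $r=\lfloor n/2\rfloor>0$. The subbundle $L=\ker\gamma\subset V$ is $\Phi$-invariant, so $\deg L\leq0$. On $W=V/L$, the form $\gamma$ induces a generically non-degenerate skew form $\bar\gamma$. Thus $\rk W$ is even, hence at most $2r$, and $\det\bar\gamma$ is a non-zero section of a line bundle of degree $(2g-2)\rk W-2\deg W$. Consequently
\[
d=\deg L+\deg W\leq\deg W\leq(g-1)\rk W\leq 2r(g-1)=d.
\]
It follows that $\deg L=0$, that $\rk W=2r$, and that $\bar\gamma$ is non-degenerate everywhere. So $L$ is smoothly trivial. The symplectic bundle $W\otimes K^{-1/2}$ is smoothly trivial too, since $\Sp(2r,\C)$ is connected and simply connected. A smooth splitting $V\simeq W\oplus L$ now proves the claim.

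Thus $x_0$ and the local minimum are given by two operators $\dbar_0$ and $\dbar_1$ on one smooth bundle, both annihilating $\gamma_0$. Every operator
\[
(1-z)\dbar_0+z\dbar_1,\qquad z\in\C,
\]
then annihilates $\gamma_0$. This family is semistable at $z=0$ and $z=1$. By Proposition~\ref{prop:moduli}(3) it is semistable outside a closed discrete subset of $\C$. The complement of that subset is connected and maps continuously to $\cM_d$. Hence every component of $\cM_d$ contains $x_0$.
\end{proof}

\subsection{Structure of Hodge bundles}\label{sec:hodge}

By a \textbf{Hodge bundle} we mean a direct sum of fixed stable Higgs bundles.

Let $S$ be a stable Hodge bundle, graded as in Proposition~\ref{prop:stable}(2). As $S$ is indecomposable, the indices that occur are consecutive and $\Phi$ is non-zero on every piece but the last. We shift the indices so that
\[
S=S_{-p}\oplus S_{1-p}\oplus\dots\oplus S_p,\qquad p\in\tfrac12\Z,
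\]
with all pieces non-zero, and call $p$ the \textbf{height} of $S$. The operator $\xi$ acting as $i$ on $S_i$ satisfies $[\xi,\Phi]=\Phi$. By Schur's lemma, two holomorphic solutions of this equation differ by a scalar, so the centred grading is unique. Taking direct sums, and using Schur's lemma again, we find:
\begin{equation}\label{eq:canonical}
\text{\emph{Hodge bundles have canonical gradings, preserved by all morphisms of Higgs bundles.}}
\end{equation}
We continue to write $\xi$ for the grading operator. A linear map between graded bundles has \textbf{weight} $k$ if it raises indices by $k$.

Suppose now that the Higgs bundle $E$ attached to $(V,\beta,\gamma)$ is a Hodge bundle. Then $J$ is an isomorphism from $(E,\Phi)$ to $(E,-\Phi)$, and $Q$ is an isomorphism from $(E,\Phi)$ to its dual. By \eqref{eq:canonical}, $J$ preserves each $E_i$, and $Q$ pairs $E_i$ with $E_{-i}$. In other words, $\xi$ commutes with $J$ and is skew. In particular, transposition preserves weights.

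\begin{definition}
A \textbf{chain} is a stable summand of $E$ whose graded pieces lie alternately in $V$ and in $V^*$, starting in either. A \textbf{block} is either a chain on which $Q$ is non-degenerate, or a sum $S\oplus S'$ of two isotropic chains which $Q$ puts in duality.
\end{definition}

Dual chains have the same height, so we may speak of the height of a block.

\begin{lemma}\label{lem:blocks}
If $E$ is a Hodge bundle, then it is an orthogonal direct sum of blocks.
\end{lemma}

\begin{proof}
Let $F\neq0$ be a $J$-invariant summand on which $Q$ is non-degenerate. The automorphism $\sigma=J\exp(\pi\sqrt{-1}\,\xi)$ preserves $F$, commutes with $\Phi$, and satisfies $\sigma^4=1$. So $F$ is a direct sum of stable summands on which $\sigma$ is scalar, and these are chains. By Schur's lemma, the pairing between any two of them, equal or not, is zero or perfect. Hence either one of them is non-degenerate, or all are isotropic and two are in duality. In both cases $F$ contains a block. Its orthogonal complement in $F$ is again a $J$-invariant non-degenerate summand, and we conclude by induction, starting from $F=E$.
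\end{proof}

\subsection{Local minima of the Hitchin function}\label{sec:minima}

From now on $(V,\beta,\gamma)$ is a polystable triple representing a local minimum $m\in\cM_d$. Then $E$ is a Hodge bundle, since otherwise Proposition~\ref{prop:stable}(3) would give $f(E,t\Phi)<f(E,\Phi)$ for $0<t<1$. We fix a decomposition of $E$ into blocks.

For Higgs bundles $S$ and $F$, let $Z(S,F)\subset\Hom(S,F)$ be the kernel of the sheaf map $x\mapsto\Phi x-x\Phi$. It is a holomorphic subbundle. Its smooth sections are exactly the smooth maps commuting with $\Phi$: such a map lies in $Z(S,F)$ away from finitely many points, and so everywhere by continuity. We represent classes in $H^1$ by $(0,1)$-forms.

\begin{lemma}\label{lem:criterion}
Let $\alpha$ be an admissible form of weight $k>0$, and let $F\neq0$ be a summand of $E$ preserved by $\alpha$. Then $F$ has a stable summand $S$ such that the class of $\alpha|_S$ in $H^1(X,Z(S,F))$ is zero.
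\end{lemma}

\begin{proof}
For $t>0$, the automorphism $t^{-\xi}$ preserves $Q$ and $J$. It gives an isomorphism of $\SO^*(2n)$-Higgs bundles
\[
(\dbar+\alpha,\,t\Phi)\simeq(\dbar+t^{-k}\alpha,\,\Phi).
\]
By Proposition~\ref{prop:moduli}(3), the right-hand side is semistable for large $t$, and the corresponding point $m_t\in\cM_d$ tends to $m$ as $t\to\infty$. In particular $E^\alpha=(E,\dbar+\alpha,\Phi)$ is semistable. By Proposition~\ref{prop:moduli}(2), $f(m_t)$ is the sum of the numbers $f(S,t\Phi)$ over the Jordan--H\"older factors $S$ of $E^\alpha$. If one of these factors were not fixed, $f(m_t)$ would increase strictly to $f(m)$, which is impossible at a local minimum. So all the factors are Hodge bundles.

With the operator $\dbar+\alpha$, the bundle $F$ is an invariant subbundle of $E^\alpha$ of degree zero. It therefore contains one of these factors, say $S$. The inclusion is a non-zero smooth map $u\colon S\to F$ satisfying
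\[
\Phi u=u\Phi,\qquad \dbar u+\alpha u=0,
\]
where $\dbar$ refers to the original holomorphic structure of $F$. Decompose $u=\sum_j u_j$ by weight, using the canonical gradings of $S$ and $F$. Then
\[
\Phi u_j=u_j\Phi,\qquad \dbar u_j+\alpha u_{j-k}=0\qquad\text{for all }j.
\]
The non-zero component of lowest weight is holomorphic, so it is a morphism of Hodge bundles. By \eqref{eq:canonical} it is $u_0$. Thus $u_0$ identifies $S$ with a stable summand of $F$. Finally $\alpha u_0=-\dbar u_k$, and $u_k$ is a smooth section of $Z(S,F)$.
\end{proof}

We apply this criterion first to one block and then to two.

\begin{lemma}\label{lem:long}
Every block has height $0$ or $\frac12$.
\end{lemma}

\begin{proof}
Suppose that a block $S$ or $S\oplus S'$ has height $p\geq1$. Let $k\geq2$ be the largest even integer not exceeding $2p$. Let $N$ be the weight $k$ part of $Z(S,S)$ if $S$ is isotropic, and the skew weight $k$ part if $S$ is non-degenerate. In both cases $N$ is a holomorphic direct summand of $Z(S,S)$. Its sections commute with $J$, because $k$ is even.

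We claim that $N\neq0$. If $2p$ is even, then $S_{-p}$ and $S_p$ lie both in $V$ or both in $V^*$, so $Q$ does not pair them. Hence $S$ is isotropic and $N=\Hom(S_{-p},S_p)\neq0$.

If $2p$ is odd, we work locally and trivialize $K$. Choose a holomorphic section $v$ of $S_{p-1}$ with $\Phi v\neq0$, and a non-zero holomorphic section $\lambda$ of $(S_{1-p})^*$. If $S$ is non-degenerate, take $\lambda=Q(v,\cdot)$. Define endomorphisms of $S$ by
\[
y=v\otimes\lambda,\qquad x=\Phi y+y\Phi.
\]
Then $x$ has weight $2p-1=k$, and its restriction to $S_{1-p}$ is $\Phi v\otimes\lambda\neq0$. Since $S_{p+1}=S_{-p-1}=0$, we have
\[
[\Phi,x]=\Phi^2y-y\Phi^2=0.
\]
In the non-degenerate case $y$ is symmetric, so $x$ is skew. This proves the claim.

The subbundle $N\subset\End S$ is annihilated by $\ad\Phi$, so $\deg N\leq0$ by Proposition~\ref{prop:stable}(1). Riemann--Roch gives
\[
h^1(X,N)\geq(g-1)\rk N-\deg N>0.
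\]
Choose $a\in\Omega^{0,1}(X,N)$ with non-zero class, and extend it by zero on the other chains of the decomposition. Put $\alpha=a$ if $S$ is non-degenerate. Otherwise put $\alpha=a-a^T$, and note that $a^T$ acts only on $S'$. In both cases $\alpha$ is admissible of weight $k$, and $\alpha|_S=a$ has non-zero class in $H^1(X,Z(S,S))$. This contradicts Lemma~\ref{lem:criterion} with $F=S$.
\end{proof}

\begin{remark}
The symmetry of $Q$ is what makes $y=v\otimes Q(v,\cdot)$ self-adjoint. For $\Sp(2n,\R)$ the corresponding form is skew and this step fails, as the existence of the Hitchin components shows it must.
\end{remark}

\begin{lemma}\label{lem:mixed}
At least one of $\beta$ and $\gamma$ is zero.
\end{lemma}

\begin{proof}
Blocks of height $0$ have zero Higgs field. Write a block of height $\frac12$ as $A=A_-\oplus A_+$, where $A_\pm=A_{\pm1/2}$. Since $Q$ pairs $V$ with $V^*$ and $A_-$ with $A_+$, one of $A_\pm$ lies in $V$ and the other in $V^*$. Stability of the chains gives $\deg A_+<0<\deg A_-$.

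Suppose that $\beta$ and $\gamma$ are both non-zero. By Lemma~\ref{lem:long} there are then blocks $A$ and $B$ of height $\frac12$ with $A_-\subset V$ and $B_+\subset V$. Take $a\in\Omega^{0,1}(X,\Hom(A_-,B_+))$, extended by zero to $E$. Its transpose takes values in $\Hom(B_-,A_+)$. The form $\alpha=a-a^T$ is skew, commutes with $J$, and satisfies $\alpha\Phi=\Phi\alpha=0$. So it is admissible of weight $1$.

Apply Lemma~\ref{lem:criterion} to $F=A\oplus B$. The stable summand that it provides projects isomorphically onto a stable summand $T$ of $A$ or of $B$. Hence, for every $a$, one of the following holds:
\begin{enumerate}
\item[(i)] $a$ restricts to zero in $H^1(X,\Hom(T_-,B_+))$ for some stable summand $T\subset A$;
\item[(ii)] $a^T$ restricts to zero in $H^1(X,\Hom(T_-,A_+))$ for some stable summand $T\subset B$.
\end{enumerate}

We show that a general class in $H=H^1(X,\Hom(A_-,B_+))$ satisfies neither. For a stable summand $T\subset A$, the bundle $\Hom(T_-,B_+)$ has negative degree. By Riemann--Roch, the space $H_T=H^1(X,\Hom(T_-,B_+))$ has dimension at least $g\geq2$. The restriction $H\to H_T$ is onto.

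If $A$ is stable, or a sum of two non-isomorphic chains, there are at most two choices of $T$. Then (i) defines a union of at most two proper subspaces of $H$. Otherwise $A\simeq S\otimes\C^2$ with $S$ stable, and the summands $T$ correspond to the lines in $\C^2$. Then $H=\Hom(\C^2,H_S)$, and (i) says that the class of $a$ is a non-injective linear map. Since $\dim H_S\geq2$, this again defines a proper algebraic subset of $H$.

Exchanging $A$ and $B$ gives the same conclusion for (ii). A complex vector space is not the union of two proper algebraic subsets, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minima}]
By duality it is enough to show that $\beta=0$ when $d\geq0$. By Lemma~\ref{lem:mixed} we may assume that $\gamma=0$. Then $V\subset E$ is $\Phi$-invariant, so $d\leq0$ and hence $d=0$. Polystability gives $E\simeq V\oplus E/V$ as Higgs bundles. The Higgs field is zero on both terms, so $\beta=0$.
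\end{proof}

\section{Surface group representations in $\SO^*(2n)$}\label{sec:reps}

Let $\cR_d$ be the space of conjugacy classes of reductive homomorphisms $\pi_1(X)\to\SO^*(2n)$ with Toledo invariant $d$. Non-abelian Hodge theory gives a homeomorphism $\cR_d\simeq\cM_d$; see \cite[Theorem~3.32]{GGM09}. For $n=1$ this is the identification of $\Hom(\pi_1(X),\U(1))$ with the Jacobian. Theorem~\ref{thm:main} therefore also yields the representation-theoretic form of the result of \cite{BGG15}.

\begin{corollary}
For $d=0$ and for $d=\pm\lfloor n/2\rfloor(2g-2)$, the space $\cR_d$ has exactly one connected component.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BGR} O.~Biquard, O.~Garc\'ia-Prada and R.~Rubio, \emph{Higgs bundles, the Toledo invariant and the Cayley correspondence}, J. Topol. \textbf{10} (2017), 795--826.

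\bibitem{BCGGO} S.~B. Bradlow, B.~Collier, O.~Garc\'ia-Prada, P.~B. Gothen and A.~Oliveira, \emph{A general Cayley correspondence and higher rank Teichm\"uller spaces}, Ann. of Math. (2) \textbf{200} (2024), 803--892.

\bibitem{BGG03} S.~B. Bradlow, O.~Garc\'ia-Prada and P.~B. Gothen, \emph{Surface group representations and $\U(p,q)$-Higgs bundles}, J. Differential Geom. \textbf{64} (2003), 111--170.

\bibitem{BGG06} S.~B. Bradlow, O.~Garc\'ia-Prada and P.~B. Gothen, \emph{Maximal surface group representations in isometry groups of classical Hermitian symmetric spaces}, Geom. Dedicata \textbf{122} (2006), 185--213.

\bibitem{BGG15} S.~B. Bradlow, O.~Garc\'ia-Prada and P.~B. Gothen, \emph{Higgs bundles for the non-compact dual of the special orthogonal group}, Geom. Dedicata \textbf{175} (2015), 1--48; arXiv:1303.1058.

\bibitem{GGM09} O.~Garc\'ia-Prada, P.~B. Gothen and I.~Mundet i Riera, \emph{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations}, arXiv:0909.4487.

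\bibitem{GGM13} O.~Garc\'ia-Prada, P.~B. Gothen and I.~Mundet i Riera, \emph{Higgs bundles and surface group representations in the real symplectic group}, J. Topol. \textbf{6} (2013), 64--118.

\bibitem{GO} O.~Garc\'ia-Prada and A.~Oliveira, \emph{Higgs bundles for the non-compact dual of the unitary group}, Illinois J. Math. \textbf{55} (2011), 1155--1181.

\bibitem{G01} P.~B. Gothen, \emph{Components of spaces of representations and stable triples}, Topology \textbf{40} (2001), 823--850.

\bibitem{H87} N.~J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{H92} N.~J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem{HS} N.~J. Hitchin and L.~P. Schaposnik, \emph{Nonabelianization of Higgs bundles}, J. Differential Geom. \textbf{97} (2014), 79--89.

\bibitem{MX} E.~Markman and E.~Z. Xia, \emph{The moduli of flat $\mathrm{PU}(p,p)$-structures with large Toledo invariants}, Math. Z. \textbf{240} (2002), 95--109; arXiv:math/0009203.

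\bibitem{N91} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. (3) \textbf{62} (1991), 275--300.

\bibitem{Sch} A.~H.~W. Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem{S92} C.~T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem{S94a} C.~T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem{S94b} C.~T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\end{thebibliography}

\end{document}
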